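\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{A barrier approach to bounded Skorokhod embeddings\\
for Gaussian processes with non-linear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Fromm, Imkeller and Pr\"omel on
  Skorokhod embeddings in Gaussian processes with non-linear drift. The stopping
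  time is the hitting time of a Root barrier. Brouwer's theorem selects the
  barrier together with the starting point, and one Cameron--Martin shift shows
  that a fixed time horizon is long enough. The argument produces a strong
  solution under the Lipschitz conditions that previously gave a weak one, with
  the same bound on the stopping time.
\end{abstract}

\noindent\emph{MSC 2020:} Primary: 60G40; Secondary: 60G15, 60J65.\smallskip\\
\emph{Key words and phrases: Bounded stopping time, Brouwer's fixed point
theorem, Cameron--Martin formula, Root barrier, Skorokhod embedding.}

\section{Introduction}

The Skorokhod embedding problem (SEP) asks for a stopping time at which a given
process has a prescribed law $\nu$. For Brownian motion it goes back to Skorokhod
\cite{Skorokhod}, and its many solutions are surveyed in \cite{Obloj}. Two of them
matter here. Root \cite{Root} stops when the graph of the process enters a
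suitable subset of space-time, called a barrier. Bass \cite{Bass} writes $\nu$ as
the law of $g(W_1)$ with $g$ non-decreasing, and changes the clock of the
martingale closed by $g(W_1)$. His method was carried over to linear drift in
\cite{AHI}, and Ankirchner and Strack \cite{AS} showed that it gives a bounded
stopping time when $g$ is Lipschitz continuous.

Fromm, Imkeller and Pr\"omel \cite{FIP} treated non-linear drift. They consider
\begin{equation*}
  G_t=G_0+\int_0^t\alpha_s\dx s+\int_0^t\beta_s\dx W_s
\end{equation*}
with deterministic coefficients. In the clock $H(t)=\int_0^t\beta_s^2\dx s$ this
is a Brownian motion plus a deterministic function $\delta$. Their main result
\cite[Corollary 4.11]{FIP} provides a constant $c$ and a bounded stopping time
$\tau$ of $W$ such that $c+G_\tau$ has law $\nu$, if $g$, $\delta$ and their first
two derivatives are Lipschitz continuous. If only $g$ and $\delta$ are Lipschitz
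continuous, they obtain a weak solution, in which $\tau$ is not known to be a
stopping time for the filtration of the driving Brownian motion
\cite[Theorem 4.3]{FIP}. In both cases $\tau\le H^{-1}(L_g^2)$, where $L_g$ is the
Lipschitz constant of $g$. Their proof extends Bass's method. It solves a fully
coupled forward backward stochastic differential equation (FBSDE) and estimates
three derivatives of the decoupling field. The later extension to inhomogeneous
diffusions in \cite{AEFR} takes the same route, and we know of no other proof.

We follow Root instead, and obtain both embedding results at once: \emph{if $g$ is
Lipschitz continuous and $\delta$ is $\frac12$-H\"older continuous on $[0,L_g^2]$,
then there is a strong solution with $\tau\le H^{-1}(L_g^2)$.} A hitting time is
automatically a stopping time, so the passage from weak to strong solutions
disappears. Apart from basic properties of Brownian motion, we use only the
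theorems of Brouwer and Arzel\`a--Ascoli and the Cameron--Martin formula for a
linear shift. Our stopping time is not the one constructed in \cite{FIP}, and the
results of that paper on FBSDEs are neither used nor reproved.

Root's construction has been extended to time-inhomogeneous martingale diffusions
\cite{GOR} and to a large class of Markov processes \cite{GOZ}. Those results start
from an initial law that precedes the target in convex or balayage order, whereas
here the starting point is one of the unknowns. We therefore quote no existence
theorem for barriers, but we borrow several ideas. Approximation by finitely many
horizontal segments, and the compactness and continuity properties that justify
it, are due to Root \cite{Root} and Loynes \cite{Loynes}; see also
\cite[Section 7]{Obloj}. That a barrier preserves the order of paths was used, for
paths differing by a constant, by Beiglb\"ock, Huesmann and Stebegg
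\cite[Section 3]{BHS}. Bayraktar and Bernhardt \cite{BB} estimate the mass in the
gaps of a barrier to prove its finiteness for martingale diffusions. For Brownian
motion without drift, the bound $L_g^2$ on Root's stopping time already follows
from \cite{AS} and Rost's optimality theorem \cite{Rost}; compare the introduction
of \cite{AHS}. What we add is an estimate for the mass in a gap that does not
depend on the drift (Lemma \ref{lem:gap}), and its use as the boundary condition
in a fixed point argument (Lemma \ref{lem:finite}).

Section \ref{sec:SEP} states the problem and outlines the construction. Section
\ref{sec:barriers} proves the properties of barriers that we need, and Section
\ref{sec:solution} constructs the embedding. Appendix \ref{sec:appendix} contains
the proof of a classical inequality for shifts of Wiener measure.

\section{A barrier approach to the embedding problem}\label{sec:SEP}

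Let $W$ be a one-dimensional Brownian motion with augmented natural filtration
$(\mathcal F_t)$. Fix $G_0\in\R$ and measurable functions
$\alpha,\beta\colon[0,\infty)\to\R$ such that $\alpha$ and $\beta^2$ are locally
integrable and, as in \cite{FIP}, $\inf_s|\beta_s|>0$. Put
\begin{equation}\label{eq:G}
  G_t:=G_0+\int_0^t\alpha_s\dx s+\int_0^t\beta_s\dx W_s,\qquad t\ge0.
\end{equation}
Given a probability measure $\nu$ on $\R$, a \emph{strong solution} of the
\textbf{(SEP)} consists of a constant $c\in\R$ and an integrable
$(\mathcal F_t)$-stopping time $\tau$ for which $c+G_\tau$ has law $\nu$. We find
one in four steps.
\begin{enumerate}
  \item Change the clock deterministically, so that $G$ becomes a Brownian motion
        plus a function of time.
  \item Bound the probability that this process is stopped in a gap of a barrier.
  \item Choose a starting point and a barrier that match finitely many prescribed
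        quantiles.
  \item Let the number of quantiles tend to infinity.
\end{enumerate}

For the \textbf{first step}, note that $H(t):=\int_0^t\beta_s^2\dx s$ is an
increasing homeomorphism of $[0,\infty)$. Define
\begin{equation*}
  B_t:=\int_0^{H^{-1}(t)}\beta_s\dx W_s,\qquad
  \delta(t):=G_0+\int_0^{H^{-1}(t)}\alpha_s\dx s,\qquad
  X_t:=B_t+\delta(t)=G_{H^{-1}(t)}.
\end{equation*}
Since $\beta$ is deterministic, $B$ is a Brownian motion for the filtration
$\mathcal G_t:=\mathcal F_{H^{-1}(t)}$. We work with $X$ and return to $G$ in
Corollary \ref{cor:main}.

Let $F$ and $\Phi$ be the distribution functions of $\nu$ and of the standard
normal law, and set $g(z):=\inf\{x:F(x)\ge\Phi(z)\}$. The function $g$ is
non-decreasing, and by right-continuity of $F$,
\begin{equation}\label{eq:quantile}
  g(z)\le x\quad\Longleftrightarrow\quad\Phi(z)\le F(x).
\end{equation}
The following hypothesis is in force up to and including Theorem \ref{thm:main}.
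\medskip

\noindent\textbf{Assumption (A):} The function $g$ is $L$-Lipschitz for some
$L>0$, and $\delta$ is $\frac12$-H\"older continuous on $[0,T]$, where $T:=L^2$.

\section{Barriers with a finite horizon}\label{sec:barriers}

We build the time bound into the definition.

\begin{definition}
  A \emph{barrier} is a closed set $R\subseteq[0,T]\times\R$ which contains
  $\{T\}\times\R$ and is such that $(t,x)\in R$ implies
  $[t,T]\times\{x\}\subseteq R$. For $f\in C[0,T]$ let
  \begin{equation*}
    \tau_R(f):=\min\{t\in[0,T]:(t,f(t))\in R\},\qquad S_R(f):=f(\tau_R(f)).
  \end{equation*}
\end{definition}

As $R$ is closed, $\tau_R$ is lower semicontinuous on $C[0,T]$, the map $S_R$ is
Borel, and $\tau_R(c+X)$ is a $(\mathcal G_t)$-stopping time for each $c\in\R$.
Moreover $|S_R(c+X)-c|\le\max_{t\le T}|X_t|$, so that, uniformly in $R$,
\begin{equation}\label{eq:far}
  \PP\big(S_R(c+X)\le x\big)\longrightarrow
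  \begin{cases}
    0&\text{as }c-x\to+\infty,\\
    1&\text{as }c-x\to-\infty.
  \end{cases}
\end{equation}

\subsection{The mass in a gap}

The \textbf{second step} rests on the fact that a higher path is stopped at a
higher point.

\begin{lemma}\label{lem:order}
  Let $R$ be a barrier and $f_1,f_2\in C[0,T]$. If $f_1\le f_2$, then
  $S_R(f_1)\le S_R(f_2)$.
\end{lemma}

\begin{proof}
  Write $t_j:=\tau_R(f_j)$ and $y_j:=f_j(t_j)$, and suppose that $y_1>y_2$. If
  $t_1\le t_2$, then $f_2(t_1)\ge y_1>f_2(t_2)$, so $f_2(s)=y_1$ for some
  $s\in[t_1,t_2)$. Since $(s,y_1)\in R$, this contradicts the minimality of
  $t_2$. If $t_2<t_1$, then $f_1(t_2)\le y_2<f_1(t_1)$, so $f_1(s)=y_2$ for some
  $s\in[t_2,t_1)$, which contradicts the minimality of $t_1$.
\end{proof}

\begin{lemma}\label{lem:gap}
  Let $a<b$, let $R$ be a barrier that does not meet $[0,T)\times(a,b]$, and let
  $c,z\in\R$. Then
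  \begin{equation*}
    \PP\big(S_R(c+X)\le a\big)=\Phi(z)\quad\Longrightarrow\quad
    \PP\big(S_R(c+X)\le b\big)\le\Phi\Big(z+\frac{b-a}{L}\Big).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $h(t):=(b-a)t/T$. For every $f\in C[0,T]$,
  \begin{equation}\label{eq:push}
    S_R(f)\le b\quad\Longrightarrow\quad S_R(f-h)\le a.
  \end{equation}
  Otherwise Lemma \ref{lem:order} would give $a<S_R(f-h)\le S_R(f)\le b$. Both
  paths would then be stopped at time $T$, so these two points of $(a,b]$ would
  differ by $h(T)=b-a$, which is impossible.

  Let $A:=\{w\in C[0,T]:S_R(c+\delta+w)\le a\}$, so that $\PP(B\in A)=\Phi(z)$. By
  \eqref{eq:push} and the shift inequality of Lemma \ref{lem:shift} with
  $\theta:=(b-a)/L$,
  \begin{equation*}
    \PP\big(S_R(c+X)\le b\big)\le\PP(B-h\in A)\le\Phi(z+\theta).\qedhere
  \end{equation*}
\end{proof}

\subsection{Compactness and continuity}

For barriers $R_n$ and $R$ we write $R_n\to R$ if the Euclidean distances
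$\dist(\cdot,R_n)$ converge pointwise on $[0,T]\times\R$ to a function whose zero
set is $R$. The next lemma is a version of the arguments of Root and Loynes. It
is the only place where the H\"older condition on $\delta$ is used.

\begin{lemma}\label{lem:limit}
  \leavevmode
  \begin{enumerate}
    \item Every sequence of barriers has a subsequence that converges to a
          barrier.
    \item If $c_n\to c$ and $R_n\to R$, then almost surely
          $\tau_{R_n}(c_n+X)\to\tau_R(c+X)$, and hence
          $S_{R_n}(c_n+X)\to S_R(c+X)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. The functions $(t,x)\mapsto\dist((t,x),R_n)$ are $1$-Lipschitz, are
  non-increasing in $t$, and vanish for $t=T$. By the Arzel\`a--Ascoli theorem a
  subsequence converges pointwise. The limit is non-negative and has the same
  three properties, so its zero set is a barrier.

  2. Call the hitting times $\tau_n$ and $\tau$. If $\tau_n\to t$ along a
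  subsequence, then the points $(\tau_n,c_n+X_{\tau_n})\in R_n$ tend to
  $(t,c+X_t)$ along it, so this point lies in $R$. Hence $\liminf\tau_n\ge\tau$.

  It remains to show that $\limsup\tau_n\le\tau$ almost surely on $\{\tau<T\}$. By
  the strong Markov property and the law of the iterated logarithm,
  $(B_{\tau+s}-B_\tau)/\sqrt s$ almost surely has upper limit $+\infty$ and lower
  limit $-\infty$ as $s\downarrow0$, while $(\delta(\tau+s)-\delta(\tau))/\sqrt s$
  stays bounded. Thus, outside a null set, for every $\varepsilon\in(0,T-\tau)$
  there are $s_1,s_2\in(\tau,\tau+\varepsilon)$ with $X_{s_1}<X_\tau<X_{s_2}$.
  Choose points $(t_n,y_n)\in R_n$ that tend to $(\tau,c+X_\tau)\in R$. For large
  $n$,
  \begin{equation*}
    t_n<s_1\wedge s_2\qquad\text{and}\qquad c_n+X_{s_1}<y_n<c_n+X_{s_2}.
  \end{equation*}
  Then $c_n+X_s=y_n$ for some $s$ between $s_1$ and $s_2$, and $(s,y_n)\in R_n$.
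  Therefore $\tau_n<\tau+\varepsilon$.
\end{proof}

\section{Construction of the embedding}\label{sec:solution}

\subsection{Finitely many quantiles}

In the \textbf{third step} the barrier consists of $\{T\}\times\R$ and finitely
many segments $[r_i,T]\times\{x_i\}$. We shorten the $i$-th segment if
$(x_{i-1},x_i]$ receives too much mass and lengthen it if the interval receives
too little. The starting point regulates the mass of $(-\infty,x_0]$. We turn this
rule into a self-map of a box by projection, as in the usual deduction of the
Poincar\'e--Miranda theorem from Brouwer's theorem.

\begin{lemma}\label{lem:finite}
  Let $z_0<\dots<z_m$ and $x_0<\dots<x_m$ be real numbers with
  $x_i-x_{i-1}\le L(z_i-z_{i-1})$ for $1\le i\le m$. Then there are $c\in\R$ and a
  barrier $R$ such that
  \begin{equation*}
    \PP\big(S_R(c+X)\le x_i\big)=\Phi(z_i),\qquad 0\le i\le m.
  \end{equation*}
\end{lemma}

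\begin{proof}
  For $c\in\R$, $r\in[0,T]^m$ and $0\le i\le m$ define
  \begin{equation*}
    R(r):=\big(\{T\}\times\R\big)\cup\bigcup_{j=1}^m\big([r_j,T]\times\{x_j\}\big),
    \qquad
    e_i(c,r):=\PP\big(S_{R(r)}(c+X)\le x_i\big)-\Phi(z_i).
  \end{equation*}
  We look for a common zero of $e_0,\dots,e_m$.

  \textsc{Continuity:} Let $(c_n,r^n)\to(c,r)$, and denote the corresponding
  hitting times and stopped values by $\tau_n,\tau$ and $S_n,S$. Clearly
  $R(r^n)\to R(r)$, so $\tau_n\to\tau$ and $S_n\to S$ almost surely by Lemma
  \ref{lem:limit}. On $\{\tau<T\}$ we eventually have $\tau_n<T$. Then $S_n$ lies
  in the finite set $\{x_1,\dots,x_m\}$, so $S_n=S$ for large $n$. On
  $\{\tau=T\}$ we have $S=c+X_T\ne x_i$ almost surely. In both cases
  $\mathbf 1_{\{S_n\le x_i\}}\to\mathbf 1_{\{S\le x_i\}}$ almost surely, and hence
  $e_i$ is continuous.

  \textsc{Fixed point:} By \eqref{eq:far} there is $K>0$ such that
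  \begin{equation}\label{eq:signs}
    e_0(K,r)<0<e_0(-K,r)\qquad\text{for all }r\in[0,T]^m.
  \end{equation}
  Let $\Pi$ be the coordinatewise projection of $\R^{m+1}$ onto the box
  $[-K,K]\times[0,T]^m$. By Brouwer's theorem, the continuous self-map
  \begin{equation*}
    (c,r)\longmapsto\Pi\big(c+e_0,\;r_1+e_1-e_0,\;\dots,\;r_m+e_m-e_{m-1}\big),
    \qquad e_i=e_i(c,r),
  \end{equation*}
  of this box has a fixed point $(c,r)$. From now on the $e_i$ are evaluated at
  this point, and $S:=S_{R(r)}(c+X)$.

  \textsc{Conclusion:} If $e_0>0$ then $c=K$, and if $e_0<0$ then $c=-K$. Both
  contradict \eqref{eq:signs}, so $e_0=0$. Suppose inductively that $e_{i-1}=0$,
  that is, $\PP(S\le x_{i-1})=\Phi(z_{i-1})$.
  \begin{itemize}
    \item If $e_i>0$, then $r_i=T$, so $R(r)$ does not meet
      $[0,T)\times(x_{i-1},x_i]$. Lemma \ref{lem:gap} gives
      \begin{equation*}
        \PP(S\le x_i)\le\Phi\Big(z_{i-1}+\frac{x_i-x_{i-1}}{L}\Big)\le\Phi(z_i),
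      \end{equation*}
      which contradicts $e_i>0$.
    \item If $e_i<0$, then $r_i=0$, so the stopped process cannot cross the level
      $x_i$. Its starting point $c+G_0$ is deterministic. Hence either $S\le x_i$
      almost surely, which contradicts $e_i<0$, or $S\ge x_i$ almost surely, which
      contradicts $\PP(S\le x_{i-1})=\Phi(z_{i-1})>0$.
  \end{itemize}
  Thus $e_i=0$ for all $i$.
\end{proof}

\subsection{The strong solution}

The \textbf{fourth step} is a passage to the limit. Since $\nu$ may have atoms, we
first perturb $g$ to make it strictly increasing.

\begin{thm}\label{thm:main}
  Under Assumption \textup{(A)} there are $c\in\R$ and a barrier $R$ such that
  $S_R(c+X)$ has law $\nu$.
\end{thm}

\begin{proof}
  The functions $g_n(z):=(1-\frac1n)g(z)+\frac1nLz$, $n\ge1$, are strictly
  increasing and $L$-Lipschitz, and they converge to $g$ pointwise. Enumerate the
  rationals as $q_0,q_1,\dots$. Apply Lemma \ref{lem:finite} with $z_0<\dots<z_n$
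  the increasing rearrangement of $q_0,\dots,q_n$ and with $x_i:=g_n(z_i)$. This
  gives $c_n$ and $R_n$ such that $S_n:=S_{R_n}(c_n+X)$ satisfies
  \begin{equation}\label{eq:match}
    \PP\big(S_n\le g_n(q_j)\big)=\Phi(q_j),\qquad 0\le j\le n.
  \end{equation}
  By \eqref{eq:far} and the case $j=0$, the sequence $c_n-g_n(q_0)$ is bounded,
  and therefore so is $c_n$. By Lemma \ref{lem:limit} we can pass to a subsequence
  along which $c_n\to c$, $R_n\to R$ and $S_n\to S:=S_R(c+X)$ almost surely. As
  $S_n-g_n(q)\to S-g(q)$, Fatou's lemma and \eqref{eq:match} yield
  \begin{equation*}
    \PP\big(S<g(q)\big)\le\Phi(q)\le\PP\big(S\le g(q)\big),\qquad q\in\mathbb Q.
  \end{equation*}
  Fix $x\in\R$ and recall \eqref{eq:quantile}. If $\Phi(q)\le F(x)$, then
  $g(q)\le x$, and so $\Phi(q)\le\PP(S\le x)$. If $\Phi(q)>F(x)$, then $g(q)>x$,
  and so $\Phi(q)\ge\PP(S\le x)$. Since $\Phi(\mathbb Q)$ is dense in $[0,1]$, it
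  follows that $\PP(S\le x)=F(x)$.
\end{proof}

Undoing the change of clock gives the embedding in $G$. A Lipschitz function is
$\frac12$-H\"older continuous on bounded intervals, so the following statement
contains both Theorem 4.3 and Corollary 4.11 of \cite{FIP}.

\begin{corollary}\label{cor:main}
  Let $G$ be as in \eqref{eq:G}. Suppose that $g$ is Lipschitz continuous with
  constant $L_g$ and that $\delta$ is $\frac12$-H\"older continuous on
  $[0,L_g^2]$. Then there are $c\in\R$ and an $(\mathcal F_t)$-stopping time
  $\tau\le H^{-1}(L_g^2)$ such that $c+G_\tau$ has law $\nu$.
\end{corollary}

\begin{proof}
  If $L_g=0$, take $\tau:=0$ and $c:=g(0)-G_0$. Otherwise (A) holds with $L=L_g$.
  Take $c$ and $R$ from Theorem \ref{thm:main}, and put
  $\sigma:=\tau_R(c+X)\le L_g^2$ and $\tau:=H^{-1}(\sigma)$. Then
  $\{\tau\le t\}=\{\sigma\le H(t)\}\in\mathcal G_{H(t)}=\mathcal F_t$, and
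  $c+G_\tau=c+X_\sigma$ has law $\nu$.
\end{proof}

\begin{remark}
  The time bound cannot be improved in general. If $G=W$ and $g(z)=Lz$, then
  every bounded solution satisfies $\E[\tau]=\operatorname{Var}(W_\tau)=L^2$.
\end{remark}

\begin{remark}
  The H\"older exponent $\frac12$ cannot be lowered. Let $0<\gamma<\frac12$,
  $G_t=W_t+\kappa(t^\gamma+t)$ and $g(z)=\max(z,0)$, so that $\nu$ is carried by
  $[0,\infty)$ and $\nu(\{0\})=\frac12$. Since $\sup_{t>0}|W_t|/(t^\gamma+t)$ is
  almost surely finite, we can fix $\kappa$ so large that
  $E:=\{G_t\le0\text{ for some }t>0\}$ has probability less than $\frac12$.
  Suppose that $(c,\tau)$ is a strong solution with $\tau$ bounded. Then $c\ge0$,
  because otherwise, Wiener measure having full support, $c+G$ would stay negative
  up to the bound on $\tau$ with positive probability. Also $\tau>0$ almost
  surely, because $\mathcal F_0$ is trivial and $\nu$ is not a Dirac measure.
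  Hence $\frac12=\PP(c+G_\tau=0)\le\PP(E)<\frac12$, a contradiction.
\end{remark}

\appendix

\section{A shift inequality for Wiener measure}\label{sec:appendix}

The following inequality is classical; see for instance \cite{KL}. Its proof is
the Neyman--Pearson argument.

\begin{lemma}\label{lem:shift}
  Let $B$ be a Brownian motion on $[0,T]$, let $\theta\ge0$, and put
  $h(t):=\theta t/\sqrt T$. If $A\subseteq C[0,T]$ is a Borel set with
  $\PP(B\in A)=\Phi(z)$ for some $z\in\R$, then $\PP(B-h\in A)\le\Phi(z+\theta)$.
\end{lemma}

\begin{proof}
  Let $N:=B_T/\sqrt T$ and $D:=\exp(-\theta N-\theta^2/2)$. The Cameron--Martin
  formula states that $\PP(B-h\in A')=\E[D\mathbf 1_{\{B\in A'\}}]$ for every
  Borel set $A'\subseteq C[0,T]$. With $k:=\exp(-\theta z-\theta^2/2)$ we have
  $D\ge k$ on $\{N\le z\}$ and $D\le k$ on $\{N>z\}$, so
  \begin{equation*}
    (D-k)\big(\mathbf 1_{\{B\in A\}}-\mathbf 1_{\{N\le z\}}\big)\le0.
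  \end{equation*}
  The events $\{B\in A\}$ and $\{N\le z\}$ have the same probability. Taking
  expectations therefore gives
  \begin{equation*}
    \PP(B-h\in A)=\E\big[D\mathbf 1_{\{B\in A\}}\big]
    \le\E\big[D\mathbf 1_{\{N\le z\}}\big]=\PP(N-\theta\le z)=\Phi(z+\theta).
    \qedhere
  \end{equation*}
\end{proof}

\end{document}
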